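\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=1pt}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oX}{\overline{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\lap}{\triangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}}

\begin{document}

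\title[Pluriharmonic maps into Euclidean buildings]
{Pluriharmonic maps into Euclidean buildings:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pluriharmonic map, Bruhat--Tits building, infinite energy,
quasi-projective variety}
\subjclass[2020]{53C43, 14F35}

\begin{abstract}
Brotbek, Daskalopoulos, Deng and Mese proved that a Zariski dense
representation of the fundamental group of a smooth quasi-projective variety
in a semisimple group over a non-archimedean local field admits an equivariant
pluriharmonic map to the Bruhat--Tits building, with logarithmic energy growth.
We give a short proof of their theorem, in all dimensions at once and for
arbitrary monodromy at infinity. It rests on an $L^2$ bound for the distance
between the solutions of Dirichlet problems and flat local models, obtained by
summing local inequalities over a partition of unity.
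\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorem}
Fix a smooth complex quasi-projective variety $X$, a semisimple group $G$ over
a local field $K$, and a representation $\varrho:\pi_1(X)\to G(K)$ with Zariski
dense image. For $K=\bC$, equivariant harmonic maps to the symmetric space of
$G$ were constructed by Donaldson and Corlette \cite{Don87,Cor88} when $X$ is
compact, and they are pluriharmonic by the argument of Siu and Sampson
\cite{Siu80,Sam86}. Mochizuki \cite{Moc07} treated non-compact $X$.

For non-archimedean $K$ the target is the Bruhat--Tits building $\Delta(G)$,
and the compact case is due to Gromov and Schoen \cite{GS92}. On a non-compact
$X$ the monodromy at infinity may force every equivariant map to have infinite
energy. Jost and Zuo \cite{JZ97} outlined a construction in this situation.
Building on work of Daskalopoulos and Mese \cite{DM21,DMrs,DMks,DMu}, Brotbek,
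Daskalopoulos, Deng and Mese then established the following result
\cite[Theorem~A]{BDDM}. The purpose of this paper is to prove it more simply.

\begin{thmx}[= Theorems \ref{thm:existence}, \ref{thm:growth} and
Proposition \ref{prop:local}]\label{main}
Let $X$ be a smooth complex quasi-projective variety, $G$ a semisimple group
over a non-archimedean local field $K$, and $\varrho:\pi_1(X)\to G(K)$ a
representation with Zariski dense image. Then there is a $\varrho$-equivariant
pluriharmonic map $\tilde u:\tX\to\Delta(G)$ with the following properties.
\begin{enumerate}
\item It is locally Lipschitz and of logarithmic energy growth
(Definition~\ref{def:growth}).
\item It is harmonic for every K\"ahler metric on $\tX$.
\item Let $\oX$ be any smooth projective compactification of $X$ whose boundary
$\Sigma$ is a simple normal crossing divisor, and let $x$ be a smooth point of
$\Sigma$. If the local monodromy around the component of $\Sigma$ through $x$
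is quasi-unipotent, then $\tilde u$ has finite energy on
$\Omega_x\setminus\Sigma$ for some neighborhood $\Omega_x$ of $x$. This holds
both for metrics of Poincar\'e type and for metrics that are smooth on $\oX$.
\item If $f:Y\to X$ is a morphism from a smooth quasi-projective variety and
$\tilde f:\widetilde Y\to\tX$ is a lift, then the $f^*\varrho$-equivariant map
$\tilde u\circ\tilde f$ is pluriharmonic and of logarithmic energy growth.
\end{enumerate}
\end{thmx}

In \cite{BDDM} the theorem is applied to produce logarithmic symmetric
differentials; we do not revisit that application. The extension to reductive
groups in \cite{DeM24} and the finite energy version in \cite{BBT24} both build
on \cite{BDDM}. See \cite{Bak26} for a recent survey.

\subsection{The proof and its relation to earlier work}
The proof in \cite{BDDM} follows Mochizuki's plan. One constructs the map on
curves \cite{DMrs} and on surfaces \cite{DMks}, by matching upper and lower
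bounds for a divergent energy. One proves pluriharmonicity on surfaces by two
Bochner formulas. One then glues the maps obtained on hyperplane sections, by
induction on the dimension. The gluing requires Bertini and Lefschetz theorems
and a uniqueness theorem for maps into a minimal convex subset.

We work directly on $X$, and we estimate distances instead of energies. Near a
point of $\Sigma$ the local monodromy group translates a flat of the building.
This gives an explicit pluriharmonic \emph{model} $v_\alpha$, affine in the
angles $\arg z_j$. The models are at bounded distance from one another, and
hence from a global equivariant map $v$. Let $u$ solve the Dirichlet problem
with boundary values $v$ on a large compact domain. If $(\varphi_\alpha)$ is a
partition of unity on $\oX$, then $\sum\lap\varphi_\alpha=0$, so that
\[
\sum_\alpha\int d^2(u,v_\alpha)\,\lap\varphi_\alpha
=\sum_\alpha\int\bigl(d^2(u,v_\alpha)-d^2(u,v)\bigr)\lap\varphi_\alpha .
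\]
After a truncation, the left side controls $\int d^2(u,v)$. The right side is
only linear in $d(u,v)$. This bounds $d(u,v)$ in $L^2$, independently of the
domain (Proposition~\ref{prop:apriori}). No estimate for the derivatives of $v$
and no asymptotic expansion of the metric is needed. The $L^2$ bound is enough
to integrate one Bochner formula in any dimension. Pluriharmonicity then
improves it to an $L^\infty$ bound, from which all the energy estimates follow.

Several ingredients are borrowed. Exhaustion by Dirichlet problems with
prescribed behavior at infinity, and models built from geodesics or flats, come
from \cite{Loh90,Wol91,JZ97,Moc07,DM21}. Estimating the distance to an
approximate solution is a familiar method for smooth targets
\cite{Sim88,LT91}. The first order form of the Bochner formula, and the
cancellation $dt_j\wedge dt_j=0$ that makes it useful, are due to Mochizuki
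\cite{Moc07}; see also \cite{DM21} and the appendix of \cite{BDDM}. We use
cut-off functions as in \cite{Yau76,Cor92}. The removal of the singular set by
slicing and comparison, and the tangential estimate in
Proposition~\ref{prop:local}, adapt arguments of \cite{BDDM,DMks}. What is new,
to our knowledge, is Proposition~\ref{prop:apriori} and the observation that it
suffices for the whole theorem.

From the theory of harmonic maps we quote only results of \cite{GS92,KS93} on
compact domains, stated in \S\ref{sec:harmonic}. No result on maps of infinite
energy is used.

\subsection{Notation and convention}
\begin{enumerate}[label=(\arabic*)]
\item Varieties, semisimple groups and domains are connected. We put
$n=\dim_\bC X$, and $\pi:\tX\to X$ is the universal cover.
\item We write $Z=\Delta(G)$, and $d(\cdot,\cdot)$ for its distance. The point
at fraction $s$ of the segment from $P$ to $P'$ is $(1-s)P+sP'$.
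\item $\lap=\operatorname{div}\nabla$ is the Laplacian, and differential
inequalities hold in the sense of distributions. Functions are integrated
against the Riemannian volume. We put $d^ch=-dh\circ J$ and $h_+=\max(h,0)$.
\item $\bD_r=\{|z|<r\}$, $\bD=\bD_1$, $\bD^*=\bD\setminus\{0\}$ and
$\bD_{r_1,r_2}=\{r_1<|z|<r_2\}$. The constant $C$ may change from line to line.
\end{enumerate}

\section{Preliminaries}

\subsection{NPC spaces and Euclidean buildings}\label{sec:buildings}
Our references are \cite{BH99,KP23}. The building $Z$ is a locally finite
complex and a proper NPC (that is, $\mathrm{CAT}(0)$) space, on which $G(K)$
acts continuously by isometries. A \emph{flat} is a closed convex subset
isometric to a Euclidean space, possibly a point. Apartments are flats, and any
two of them are related by an isometry that fixes their intersection pointwise.
We use two facts about the action.
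\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=3em]
\item\label{B1} Every $T\in G(K)$ is \emph{semisimple}: its \emph{translation
length} $\inf_Pd(P,TP)$ is attained \cite[Theorem~4.1]{Par00}.
\item\label{B2} The stabilizer of a point at infinity of $Z$ lies in a proper
parabolic subgroup. Hence $\varrho(\pi_1(X))$ fixes no point at infinity.
\end{enumerate}
If $a,b:[-1,1]\to Z$ are geodesics of constant speeds $|a'|$ and $|b'|$, then
$D(s)=d(a(s),b(s))$ is convex, and Reshetnyak's quadrilateral comparison
\cite[Corollary~2.1.3]{KS93} gives
\begin{equation}\label{eq:quad}
D(1)^2+D(-1)^2-2D(0)^2\ \geq\ 2\bigl(|a'|-|b'|\bigr)^2 .
\end{equation}

\subsection{Harmonic maps to Euclidean buildings}\label{sec:harmonic}
We use the energy $E^u[\Omega]=\int_\Omega|\nabla u|^2$ of Korevaar and Schoen,
normalized to be the usual one for maps into a flat. A map is \emph{harmonic}
if it is locally energy minimizing.

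A homomorphism $\pi_1(M)\to G(K)$ defines a flat bundle over $M$ with fiber
$Z$, which we call a \emph{$Z$-bundle}. Its sections $u$ correspond to the
equivariant maps $\tilde u:\widetilde M\to Z$. Locally a section is a map to
$Z$, so all local notions apply to sections. For two sections, $d(u,w)$ is a
function on $M$.

In the next three statements, $\Omega$ is a relatively compact domain with
smooth non-empty boundary in a Riemannian manifold of dimension $m$.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item\label{H1} \emph{Dirichlet problem} \cite[\S1.12 and Theorem~2.2]{KS93}.
Given a $W^{1,2}$ section $v$ over $\Omega$, there is a unique section $u$ of
least energy with the same trace. One has $d(u,v)\in W^{1,2}_0(\Omega)$. If $v$
is $W^{1,2}_{\rm loc}$ beyond $\Omega$, so is the extension of $u$ by $v$.
\item\label{H2} \emph{Interior estimate} \cite[Theorem~2.4]{GS92},
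\cite[Theorem~2.4.6]{KS93}. An energy minimizing map $u:\Omega\to Z$ is locally
Lipschitz. On a compact set $A\subset\Omega$ its local Lipschitz constant is at
most $C(A,\Omega)\,E^u[\Omega]^{1/2}$.
\item\label{H3} \emph{Regularity} \cite[Theorem~6.4]{GS92}. For such a map,
call a point \emph{regular} if some neighborhood of it is mapped into an
apartment; there $u$ is a smooth harmonic map. The closed set $\cS(u)$ of
non-regular points has Hausdorff dimension at most $m-2$. For each compact
subdomain $A$ there are Lipschitz functions $0\leq\kappa_i\leq1$, vanishing
near $\cS(u)\cap A$ and tending to $1$ on $A\setminus\cS(u)$, such that
$\int_A|\nabla\nabla u|\,|\nabla\kappa_i|\to0$.
\end{enumerate}
Theorem 2.2 of \cite{KS93} is stated for maps, and its proof applies unchanged
to sections. Indeed, the pointwise midpoint of two competitors $u,w$ has energy
at most $\frac12E^u+\frac12E^w-\frac14\int|\nabla d(u,w)|^2$. A minimizing
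sequence is therefore Cauchy in $L^2$ by the Poincar\'e inequality, and one
concludes by lower semicontinuity.

For projective $X$ only, we also quote the existence of a $\varrho$-equivariant
harmonic map \cite[Theorem~7.1]{GS92}.

\begin{dfn}[Pluriharmonic maps]
A locally Lipschitz map from a complex manifold to $Z$ is \emph{pluriharmonic}
if its composition with every holomorphic map from $\bD$ is harmonic.
\end{dfn}

A holomorphic map $g:\bD^*\to X$ has \emph{no essential singularity} if it
extends to a holomorphic map from $\bD$ to a projective compactification of
$X$. A meromorphic map from a disk to a projective variety is holomorphic. So
this property does not depend on the compactification, and it is preserved by
composition with morphisms of quasi-projective varieties.

\begin{dfn}[Logarithmic energy growth]\label{def:growth}
A pluriharmonic section $u$ over $X$ has \emph{logarithmic energy growth} if,
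for every holomorphic $g:\bD^*\to X$ with no essential singularity, there is a
constant $C$ such that
\begin{equation}\label{eq:growth}
\frac{L^2}{2\pi}\log\frac{r_2}{r_1}\ \leq\ E^{u\circ g}[\bD_{r_1,r_2}]\ \leq\
\frac{L^2}{2\pi}\log\frac{r_2}{r_1}+C
\qquad\text{for }0<r_1<r_2\leq\tfrac12 .
\end{equation}
Here $L$ is the translation length of the monodromy along
$\theta\mapsto g(\frac12e^{i\theta})$.
\end{dfn}

\begin{rem}
This is the estimate on punctured disks that is proved in \cite{BDDM}. The
definition given there is the case $r_2=\frac12$, with $\log\frac1{r_1}$
written for $\log\frac1{2r_1}$. The lower bound must be read with the latter,
since the energy tends to $0$ as $r_1\to\frac12$.
\end{rem}

\subsection{Admissible coordinates and cut-off functions}\label{sec:coordinates}
Let $\oX$ be a smooth projective compactification of $X$ with simple normal
crossing boundary $\Sigma$. An \emph{admissible chart} is a coordinate polydisk
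$U\simeq\bD^n$ in $\oX$ such that
$U^*:=U\setminus\Sigma=(\bD^*)^k\times\bD^{n-k}$ for some $k\geq0$. For
$j\leq k$ we write $z_j=e^{-t_j+i\theta_j}$, so that $d^c\theta_j=dt_j$. We
denote by $V\subset U$ the smaller polydisk $\bD_{1/e}^n$, on which $t_j>1$,
and put $V^*=V\setminus\Sigma$.

We fix a K\"ahler metric $\omega$ of \emph{Poincar\'e type} on $X$ \cite{CG75}.
This means that, over every compact subset of an admissible chart, $\omega$ is
uniformly equivalent to
\begin{equation}\label{eq:poincare}
\sum_{j\leq k}\frac{dt_j^2+d\theta_j^2}{t_j^2}+\sum_{j>k}|dz_j|^2 .
\end{equation}
The volume of $X$ is finite. The metric $\omega$ dominates a smooth metric on
$\oX$, and $\lap\varphi$ is the trace of $dd^c\varphi$ because $\omega$ is
K\"ahler. Consequently
\begin{equation}\label{eq:smooth}
|\nabla\varphi|\text{ and }|\lap\varphi|\text{ are bounded on $X$ for every }
\varphi\in C^\infty(\oX).
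\end{equation}

Let $\sigma$ be the canonical section of $\mathcal O_{\oX}(\Sigma)$. Choose a
smooth Hermitian metric for which $\tau:=-\log|\sigma|\geq1$. In an admissible
chart, $\tau-(t_1+\dots+t_k)$ is smooth across $\Sigma$. Fix a smooth function
$\eta:\bR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
For $R\geq1$ put $\chi_R=\eta(\tau/R)\in C_c^\infty(X)$.

\begin{lem}\label{lem:cutoff}
The quantities $\sup_X|d\chi_R|$ and, for each admissible chart and each
$j\leq k$, $\int_{V^*}|d\chi_R\wedge dt_j|^2$ are bounded independently of $R$.
\end{lem}

\begin{proof}
On $V^*$ we have $|dt_j|\leq Ct_j$. Hence $|d\tau|\leq C\tau$ on $X$, which
gives the first bound. Since $dt_j\wedge dt_j=0$,
\[
|d\chi_R\wedge dt_j|^2\leq CR^{-2}\,t_j^2\Bigl(1+\sum_{i\neq j}t_i^2\Bigr),
\]
and all the $t_i$ are at most $CR$ on the support of $\chi_R$. We integrate
against $\prod_i t_i^{-2}dt_i$. In each term at most two variables contribute a
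factor $CR$, and each of the others contributes at most $1$.
\end{proof}

\section{Existence of pluriharmonic maps to Bruhat--Tits buildings}

In this section we prove the following theorem. It contains the existence
assertion of Theorem~\ref{main} and, taking $g=\pi$, Theorem~\ref{main}(ii).
The models in its statement are introduced in Definition~\ref{def:model}.

\begin{thm}[Existence of pluriharmonic maps]\label{thm:existence}
The $Z$-bundle over $X$ defined by $\varrho$ has a locally Lipschitz section
$u$ such that:
\begin{enumerate}
\item $u\circ g$ is harmonic for every holomorphic map $g$ from a K\"ahler
manifold to $X$;
\item if $g:\bD^*\to X$ is holomorphic with no essential singularity, and $c$
is a model for the pulled back bundle, then $d(u\circ g,c)$ is bounded near the
origin.
\end{enumerate}
\end{thm}

\subsection{Preliminary lemmas}
Fix $P_0\in Z$ and a finite generating set $\Gamma$ of $\pi_1(X)$. Put
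$\delta(P)=\max_{\gamma\in\Gamma}d(P,\varrho(\gamma)P)$.

\begin{lem}\label{lem:proper}
There is a constant $C$ such that $d(P,P_0)\leq C(1+\delta(P))$ for all
$P\in Z$.
\end{lem}

\begin{proof}
The function $\delta$ is continuous and convex. If the closed convex set
$\{\delta\leq\delta(P_0)+1\}$ were unbounded, it would contain a geodesic ray,
as $Z$ is proper. Every generator would fix the endpoint of this ray, contrary
to \ref{B2}. So this set lies in an open ball of some radius $C$ about $P_0$.
By convexity, $\delta(P)\geq\delta(P_0)+d(P,P_0)/C$ outside this ball.
\end{proof}

Let $M$ be a Riemannian manifold of dimension $m\geq2$. Call a section $u$ over
$M$ \emph{generically harmonic} if it is locally Lipschitz and if, off a closed
set $S$ with $\cH^{m-1}(S)=0$, it is locally a smooth harmonic map into a flat.
Harmonic sections have this property by \ref{H2} and \ref{H3}. For two
generically harmonic sections we define, off their exceptional sets,
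\[
Q(u,w)=\max_{(e_i)}\ \sum_{i=1}^m\bigl(|du(e_i)|-|dw(e_i)|\bigr)^2,
\]
where $(e_i)$ runs over the orthonormal bases of the tangent space. Thus
$Q(u,w)=|\nabla u|^2$ if $w$ is constant, and for every tangent vector $\xi$,
\begin{equation}\label{eq:Q}
|du(\xi)|\leq|dw(\xi)|+Q(u,w)^{1/2}\,|\xi| .
\end{equation}

\begin{lem}\label{lem:comparison}
\leavevmode
\begin{enumerate}
\item If $u$ and $w$ are generically harmonic, then
\begin{equation}\label{eq:subharmonic}
\lap\, d(u,w)\geq0\qquad\text{and}\qquad\lap\, d^2(u,w)\geq2Q(u,w).
\end{equation}
\item Let $u$ be locally Lipschitz and a locally uniform limit of generically
harmonic sections $u_i$. Then $u$ minimizes energy on every domain $\Omega$ as
in \ref{H1}. In particular, generically harmonic sections are harmonic.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $S$ be the union of the two exceptional sets. Near a point outside $S$,
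the pair $(u,w)$ is a smooth harmonic map into a product of flats $F\times F'$,
which is a Euclidean space. Let $D_\varepsilon$ be a mollification of the
function $d^2$ on $F\times F'$. Mollification preserves the bound
\eqref{eq:quad} on second differences, so the Hessian of $D_\varepsilon$ in a
direction $(\xi,\xi')$ is at least $2(|\xi|-|\xi'|)^2$. The chain rule gives
$\lap D_\varepsilon(u,w)\geq2Q(u,w)$, and we let $\varepsilon\to0$. The same
argument applies to the convex function $d$. So \eqref{eq:subharmonic} holds
off $S$.

Let $\zeta\geq0$ be a test function. Cover $S\cap\operatorname{supp}\zeta$ by
finitely many balls whose radii satisfy $\sum r^{m-1}<1/i$. This yields
Lipschitz functions $0\leq\lambda_i\leq1$, vanishing near
$S\cap\operatorname{supp}\zeta$, such that
$\int(1-\lambda_i)+\int|\nabla\lambda_i|\to0$. Test \eqref{eq:subharmonic}
against $\zeta\lambda_i$. Since $Q(u,w)$ and the gradients of $d(u,w)$ and
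$d^2(u,w)$ are locally bounded, we may pass to the limit.

(ii) Let $w$ solve the Dirichlet problem on $\Omega$ with the trace of $u$, and
put $\varepsilon_i=\sup_\Omega d(u_i,u)$. The $W^{1,2}$ function
$(d(u_i,w)-\varepsilon_i)_+$ is subharmonic by (i). It lies between $0$ and
$d(u,w)$, so it belongs to $W^{1,2}_0(\Omega)$ and therefore vanishes. Letting
$i\to\infty$ gives $u=w$.
\end{proof}

\subsection{Local models}\label{sec:models}
The next lemma is a standard variant of the flat torus theorem.

\begin{lem}\label{lem:flat}
Commuting semisimple isometries $T_1,\dots,T_k$ of a complete NPC space
preserve a flat on which they act by translations.
\end{lem}

\begin{proof}
We argue by induction on $k$, using \cite[II.6.2, II.6.8, II.6.9]{BH99}. For
$k=0$ take a point. The set $\operatorname{Min}(T_1)$ of points of least
displacement is closed, convex and invariant under all $T_j$, whose
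restrictions to it are semisimple. If $T_1$ has a fixed point, it acts
trivially on this set, and we apply the induction hypothesis there. Otherwise
$\operatorname{Min}(T_1)=Y\times\bR$, and each $T_j$ is the product of a
semisimple isometry $T_j'$ of $Y$ and a translation of $\bR$, with
$T_1'=\mathrm{id}$. Take $F'\times\bR$, where $F'\subset Y$ is a flat given by
the induction hypothesis.
\end{proof}

\begin{dfn}[Models]\label{def:model}
Consider a $Z$-bundle over $U^*=(\bD^*)^k\times\bD^{n-k}$ with monodromies
$T_1,\dots,T_k$. By \ref{B1} and Lemma~\ref{lem:flat}, they translate some flat
$F$ by vectors $a_1,\dots,a_k$. A \emph{model} is a section given by an
equivariant map
\[
P+\sum_{j\leq k}\frac{\theta_j}{2\pi}\,a_j,\qquad P\in F .
\]
\end{dfn}

A model is constant if $k=0$. The $\theta_j$ are pluriharmonic, so a model and
its holomorphic pullbacks are harmonic for every K\"ahler metric. The nearest
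point projection to $F$ is equivariant and $1$-Lipschitz, so $|a_j|$ is the
translation length of $T_j$.

\begin{lem}\label{lem:models}
Let $v$ and $v'$ be models over $U^*$ and $U'^*$, where the polydisks $U$ and
$U'$ may have different dimensions. Let $W\subset U'$ be open and let
$g:W\to U$ be holomorphic, with $g(W\cap U'^*)\subset U^*$. Suppose that over
$W\cap U'^*$ the second bundle is the pullback of the first. Then
$d(v\circ g,v')$ is bounded near every point of $W$.
\end{lem}

\begin{proof}
Let $W'\Subset W$ be a small polydisk centered at the given point, and let
$z_i'$ run over the boundary coordinates of $U'$ that vanish at this point. For
$j\leq k$, the function $z_j\circ g$ is a monomial in these $z_i'$ times a
function with no zero on $\overline{W'}$. In the universal cover of
$W'\cap U'^*$, consider the region where these $z_i'$ have arguments in
$[0,2\pi]$. It projects onto $W'\cap U'^*$. On it, all the angles that occur in
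$v\circ g$ and in $v'$ are bounded, so both maps have bounded image.
\end{proof}

We now fix a finite cover of $\oX$ by admissible charts. First choose
\emph{boundary charts} $U_\alpha$, with $k\geq1$, such that the $V_\alpha$
cover $\Sigma$. The set
\[
\Lambda=\Bigl(\oX\setminus\bigcup_\alpha V_\alpha\Bigr)\cup
\bigcup_\alpha\bigl\{x\in\overline{V_\alpha}\setminus\Sigma:\
t_1,\dots,t_k\leq2\bigr\}
\]
is compact in $X$. Choose $x_0\in\tX$ and a compact connected set
$\widetilde\Lambda\subset\tX$ that contains $x_0$ and $\Gamma x_0$ and
satisfies $\pi(\widetilde\Lambda)\supset\Lambda$. Then add \emph{interior
charts} $U_\alpha\subset X$ whose $V_\alpha$ cover $\pi(\widetilde\Lambda)$.
Number all the charts $1,\dots,N$, and choose a model $v_\alpha$ in each.

Let $\psi_\alpha\in C_c^\infty(U_\alpha,[0,1])$ be equal to $1$ on $V_\alpha$.
Put $A_\alpha=X\cap\operatorname{supp}\psi_\alpha$ and
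$\varphi_\alpha=\psi_\alpha/\sum_\beta\psi_\beta$. The $\varphi_\alpha$ form a
smooth partition of unity on $\oX$, with $\varphi_\alpha\geq1/N$ on $V_\alpha$.

\begin{lem}\label{lem:reference}
There are a locally Lipschitz section $v$ over $X$ and a constant $B$ such that
$d(v,v_\alpha)\leq B$ on $A_\alpha$ for all $\alpha$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:models} and compactness, there is a constant $B$ with
$d(v_\alpha,v_\beta)\leq B$ on $A_\alpha\cap A_\beta$. Define $w_\alpha$ on
$V_1^*\cup\dots\cup V_\alpha^*$ inductively: it equals $v_\alpha$ on
$V_\alpha^*$, and $(1-\psi_\alpha)w_{\alpha-1}+\psi_\alpha v_\alpha$ on the
domain of $w_{\alpha-1}$. Put $v=w_N$. Then $v(x)$ lies in the convex hull of
the points $v_\beta(x)$ with $x\in A_\beta$. The bound follows because balls
are convex.
\end{proof}

\subsection{The a priori estimate}

\begin{proposition}\label{prop:apriori}
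Assume $\Sigma\neq\varnothing$. Let $\Omega\Subset X$ be a smooth domain that
contains $A_\alpha$ for every interior chart. Let $u$ solve the Dirichlet
problem on $\Omega$ with the trace of $v$, and extend $u$ by $v$ outside
$\Omega$. Then $\int_Xd^2(u,v)\leq C$, with $C$ independent of $\Omega$.
\end{proposition}

\begin{proof}
No constant in this proof depends on $\Omega$. Put $h=d(u,v)$ and
\[
F_\alpha=
\begin{cases}
d(u,v_\alpha)&\text{in an interior chart,}\\
(d(u,v_\alpha)-B)_+&\text{in a boundary chart.}
\end{cases}
\]
On $A_\alpha$ we have $|F_\alpha-h|\leq2B$, and in a boundary chart also
$F_\alpha\leq h$. We compare $\|h\|_{L^2}$ with
\[
I=\sum_{\rm interior}\int\varphi_\alpha|\nabla u|^2
+\sum_{\rm boundary}\int\varphi_\alpha|\nabla F_\alpha|^2 .
\]

\step{1}{We prove that $I\leq C(1+\|h\|_{L^2})$.}
In an interior chart $v_\alpha$ is constant, so \eqref{eq:subharmonic} gives
\[
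2\int\varphi_\alpha|\nabla u|^2\leq\int F_\alpha^2\,\lap\varphi_\alpha .
\]
In a boundary chart, $0\leq\varphi_\alpha F_\alpha\leq h$. Hence
$\varphi_\alpha F_\alpha$ lies in $W^{1,2}_0(\Omega)$, and $F_\alpha$ vanishes
on $A_\alpha\setminus\Omega$. We may therefore test the inequality
$\lap\,d(u,v_\alpha)\geq0$ on $\Omega\cap U_\alpha$ against
$\varphi_\alpha F_\alpha$, and then integrate by parts:
\[
2\int\varphi_\alpha|\nabla F_\alpha|^2
\leq-2\int F_\alpha\langle\nabla F_\alpha,\nabla\varphi_\alpha\rangle
=\int F_\alpha^2\,\lap\varphi_\alpha .
\]
Now sum over all charts. We have $\sum_\alpha\lap\varphi_\alpha=0$, and
$|F_\alpha^2-h^2|\leq C(1+h)$ on $A_\alpha$. By \eqref{eq:smooth} and the
finiteness of the volume,
\[
2I\leq\sum_\alpha\int(F_\alpha^2-h^2)\,\lap\varphi_\alpha
\leq C\int_X(1+h)\leq C(1+\|h\|_{L^2}).
\]

\step{2}{We prove that $h\leq C(1+\sqrt I)$ on $\Lambda$.}
In each interior chart, $E^u[V_\alpha]\leq NI$. By \ref{H2}, $\tilde u$ is
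$C\sqrt I$-Lipschitz on each member of a fixed finite family of balls covering
$\widetilde\Lambda$. As $\widetilde\Lambda$ is connected,
$\tilde u(\widetilde\Lambda)$ has diameter at most $C\sqrt I$. By equivariance,
$\delta(\tilde u(x_0))\leq C\sqrt I$. Lemma~\ref{lem:proper} now gives
$d(\tilde u,P_0)\leq C(1+\sqrt I)$ on $\widetilde\Lambda$. The claim follows,
since $\tilde v(\widetilde\Lambda)$ is a fixed bounded set.

\step{3}{We prove that $\|h\|_{L^2}^2\leq C(1+I)$.}
For a function $F$ on $[1,\infty)$, Hardy's inequality applied to
$\min(t-1,1)\,F(t)$ gives
\[
\int_1^\infty F^2\,\frac{dt}{t^2}\leq
C\int_1^\infty(tF')^2\,\frac{dt}{t^2}+C\int_1^2F^2\,\frac{dt}{t^2}.
\]
In a boundary chart, apply this to $F_\alpha$ in the variables $t_1,\dots,t_k$
successively. In view of \eqref{eq:poincare} and Step~2, we get
\[
\int_{V_\alpha^*}F_\alpha^2\leq C\int_{V_\alpha^*}|\nabla F_\alpha|^2
+C\int_{V_\alpha\cap\Lambda}F_\alpha^2\leq C(1+I).
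\]
These sets $V_\alpha^*$ cover $X\setminus\Lambda$, and $h\leq F_\alpha+2B$ on
them. With Step~2 this proves the claim.

\medskip
Steps 1 and 3 give $\|h\|_{L^2}^2\leq C(1+\|h\|_{L^2})$, which bounds
$\|h\|_{L^2}$.
\end{proof}

\begin{proposition}\label{prop:harmonic}
There is a harmonic section $u$ over $(X,\omega)$ such that, for all $\alpha$,
\begin{equation}\label{eq:L2}
\int_{A_\alpha}d^2(u,v_\alpha)<\infty\qquad\text{and}\qquad
\int_{V_\alpha^*}Q(u,v_\alpha)<\infty .
\end{equation}
\end{proposition}

\begin{proof}
If $\Sigma=\varnothing$, use \cite[Theorem~7.1]{GS92}. Otherwise, exhaust $X$
by domains as in Proposition~\ref{prop:apriori}, with solutions $u_i$. On a
small ball in $\tX$, the functions $d(\tilde u_i,P_0)$ are bounded in $L^2$.
For large $i$ we have
$\lap\,d^2(\tilde u_i,P_0)\geq2|\nabla\tilde u_i|^2$ there, which bounds the
energies on a smaller ball. By \ref{H2}, the $\tilde u_i$ are locally uniformly
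Lipschitz, and hence also locally uniformly bounded. Since $Z$ is proper, a
subsequence converges locally uniformly. The limit $u$ is harmonic by
Lemma~\ref{lem:comparison}(ii), and $d(u,v)\in L^2(X)$ by Fatou's lemma. This
gives the first bound.

The function $h_\alpha=d(u,v_\alpha)$ is subharmonic on $U_\alpha^*$, so
$\mu=\lap(h_\alpha^2)$ is a positive measure with
$\mu\geq2|\nabla h_\alpha|^2$. For $\zeta=\psi_\alpha\chi_R$ we obtain
\[
\int\zeta^2\,d\mu=-4\int\zeta h_\alpha\langle\nabla\zeta,\nabla h_\alpha\rangle
\leq4\,\|h_\alpha\nabla\zeta\|_{L^2}\Bigl(\frac12\int\zeta^2\,d\mu\Bigr)^{1/2}.
\]
By \eqref{eq:smooth} and Lemma~\ref{lem:cutoff}, $|\nabla\zeta|$ is bounded
independently of $R$. Hence so is $\int\zeta^2d\mu$, and
$\mu(V_\alpha^*)<\infty$. Finally $\mu\geq2Q(u,v_\alpha)$ by
\eqref{eq:subharmonic}.
\end{proof}

\subsection{Pluriharmonicity}
From now on $u$ is the section given by Proposition~\ref{prop:harmonic}. Near a
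regular point it takes values in an apartment. So $d^cu$ and $dd^cu$ are smooth
forms with values in a Euclidean vector space, well defined up to a constant
orthogonal transformation.

\begin{proposition}\label{prop:bochner}
We have $dd^cu=0$ on $X\setminus\cS(u)$.
\end{proposition}

\begin{proof}
For $n=1$ this is harmonicity, so let $n\geq2$.

\step{1}{We prove that $\|d\chi_R\wedge d^cu\|_{L^2}$ is bounded independently
of $R$.}
We work in $V_\alpha^*$ and write $Q=Q(u,v_\alpha)$. Decompose
$du=\sum_{j\leq k}\frac{\partial u}{\partial\theta_j}d\theta_j+\beta$, where
$\beta$ involves the differentials of the remaining coordinates. The model
$v_\alpha$ depends only on the $\theta_j$, so \eqref{eq:Q} and
\eqref{eq:poincare} give
\[
|\beta|\leq C\sqrt Q,\qquad
\Bigl|\frac{\partial u}{\partial\theta_j}\Bigr|\leq
\frac{|a_j|}{2\pi}+\frac{C\sqrt Q}{t_j}.
\]
Since $d^c\theta_j=dt_j$, $|dt_j|\leq Ct_j$ and $|d\chi_R|\leq C$, it follows
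that
\[
|d\chi_R\wedge d^cu|\leq C\sqrt Q+C\sum_{j\leq k}|d\chi_R\wedge dt_j| .
\]
The claim follows from \eqref{eq:L2} and Lemma~\ref{lem:cutoff}.

\step{2}{We integrate the Bochner formula across the singular set.}
On the regular set define the scalar form
$\Theta=\langle d^cu\wedge dd^cu\rangle\wedge\omega^{n-2}$. Each component of
$dd^cu$ is a real $(1,1)$-form of trace zero, so its eigenvalues satisfy
$\sum_{p\neq q}\lambda_p\lambda_q=-\sum_p\lambda_p^2$. Hence, for a constant
$c_n>0$,
\[
d\Theta=\langle dd^cu\wedge dd^cu\rangle\wedge\omega^{n-2}
=-c_n|dd^cu|^2\,d\mathrm{vol}.
\]
By Stokes' theorem, every Lipschitz function $\zeta$ with compact support in
the regular set satisfies
\begin{equation}\label{eq:bochner}
c_n\int\zeta\,|dd^cu|^2=\int d\zeta\wedge\Theta .
\end{equation}
We claim that \eqref{eq:bochner} holds for all $\zeta\in C_c^\infty(X)$. By
linearity we may assume that $\zeta$ is supported in a small closed ball. Take
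$\kappa_i$ as in \ref{H3} for this ball. There
$|\Theta|\leq C|dd^cu|\leq C|\nabla\nabla u|$, because $u$ is Lipschitz and
$\omega$ is K\"ahler. So $\int|\Theta|\,|\nabla\kappa_i|\to0$. Applying
\eqref{eq:bochner} to $\zeta^2\kappa_i$ gives
\[
\int\zeta^2\kappa_i|dd^cu|^2\leq
C\Bigl(\int\zeta^2\kappa_i|dd^cu|^2\Bigr)^{1/2}+o(1).
\]
By Fatou's lemma, $|dd^cu|\in L^2_{\rm loc}(X)$. Now apply \eqref{eq:bochner}
to $\zeta\kappa_i$. The claim follows by dominated convergence.

\step{3}{We let $R\to\infty$.}
Take $\zeta=\chi_R^2$ in \eqref{eq:bochner}. We have
$|d\chi_R\wedge\Theta|\leq C|d\chi_R\wedge d^cu|\,|dd^cu|$, and $d\chi_R$
vanishes on $\{\tau<R\}$. By Step~1 and the Cauchy--Schwarz inequality,
\[
\int_X\chi_R^2\,|dd^cu|^2\leq
C\Bigl(\int_{\{\tau\geq R\}}\chi_R^2\,|dd^cu|^2\Bigr)^{1/2},
\]
with $C$ independent of $R$. The left side is therefore at most $C^2$, so
$|dd^cu|\in L^2(X)$. But then the right side tends to $0$ as $R\to\infty$.
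\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}
We use the maximum principle in the following form. If $h$ is continuous and
subharmonic on $\bD^*$ and bounded above near $0$, then
\begin{equation}\label{eq:max}
\sup_{0<|z|\leq r}h=\max_{|z|=r}h\qquad\text{for }0<r<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
(i) Let $g:M\to X$ be holomorphic, where $M$ is K\"ahler of real dimension $m$.
The assertion is local, so we may assume that $M$ is a ball and that $g(M)$ is
relatively compact in a coordinate ball of $X$. For small $a\in\bC^n$ put
$g_a=g+a$. The set $\{(y,a):g_a(y)\in\cS(u)\}$ is contained in the image of
$M\times\cS(u)$ under $(y,s)\mapsto(y,s-g(y))$. By \ref{H3}, its Hausdorff
dimension is at most $m+2n-2$, so its $\cH^{m+2n-1}$-measure is zero. By
Eilenberg's inequality \cite[2.10.25]{Fed69}, almost all of its slices are
$\cH^{m-1}$-null:
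\[
\cH^{m-1}\bigl(g_a^{-1}(\cS(u))\bigr)=0\qquad\text{for almost every }a .
\]
For these $a$, the map $u\circ g_a$ is generically harmonic by
Proposition~\ref{prop:bochner}. Let $a\to0$ and apply
Lemma~\ref{lem:comparison}(ii).

(ii) We first show that $h_\alpha=d(u,v_\alpha)$ is bounded on $V_\alpha^*$.
Fix $j\leq k$, and fix all the coordinates except $z_j$. By (i) and
\eqref{eq:subharmonic}, $h_\alpha^2$ is subharmonic in $z_j$. So
$H(t_j)=\int_0^{2\pi}h_\alpha^2\,d\theta_j$ is convex. For almost every value
of the other coordinates, \eqref{eq:L2} gives
$\int_1^\infty H(t)\,t^{-2}dt<\infty$. A convex function that increases
somewhere grows at least linearly, so $H$ is non-increasing. By the mean value
inequality in the variables $(t_j,\theta_j)$, the function $h_\alpha^2$ is
bounded as $z_j\to0$. Then \eqref{eq:max} gives
\[
\sup_{t_j\geq1}h_\alpha=\max_{t_j=1}h_\alpha .
\]
By continuity, this holds for all values of the other coordinates in
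$\overline{V_\alpha}\setminus\Sigma$. Applying it for $j=1,\dots,k$ in turn, we
bound $h_\alpha$ on $V_\alpha^*$ by its maximum on the compact set
$\overline{V_\alpha}\cap\{t_1=\dots=t_k=1\}$.

Now extend $g$ to a holomorphic map $\bD\to\oX$, and choose $\alpha$ with
$g(0)\in V_\alpha$. Near the origin, $d(u\circ g,v_\alpha\circ g)$ is bounded
by what we have just shown, and $d(v_\alpha\circ g,c)$ is bounded by
Lemma~\ref{lem:models}.
\end{proof}

\section{Energy estimates for pluriharmonic maps into Euclidean buildings}

We now deduce the remaining assertions of Theorem~\ref{main}. We use only the
statement of Theorem~\ref{thm:existence}, which does not depend on a
compactification.

\subsection{Logarithmic energy growth}

\begin{lem}\label{lem:disk}
Consider a $Z$-bundle over $\bD^*$ whose monodromy has translation length $L$.
Let $c$ be a model and $w$ a harmonic section with $d(w,c)\leq B$ for
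$0<|z|\leq\frac23$. Then
\[
0\leq E^w[\bD_{r_1,r_2}]-\frac{L^2}{2\pi}\log\frac{r_2}{r_1}\leq C
\qquad\text{for }0<r_1<r_2\leq\tfrac12,
\]
where $C$ depends only on $B$ and $L$.
\end{lem}

\begin{proof}
By conformal invariance we may use the metric $dt^2+d\theta^2$. The annulus
becomes a cylinder $\{a<t<b\}$, with $a\geq\log2$ and $b-a=\log(r_2/r_1)$. On
each circle $\int_0^{2\pi}|\partial w/\partial\theta|\,d\theta\geq L$, by the
definition of $L$. The lower bound follows by the Cauchy--Schwarz inequality.

Test $\lap\,d^2(w,c)\geq2Q(w,c)$ against the translates of a fixed cut-off
function of $t$. This bounds the integral of $Q(w,c)$ by $CB^2$ on each
cylinder of length $1$ in $\{t\geq\log2\}$. Since
$|\nabla w|^2\leq2Q(w,c)+2(L/2\pi)^2$, the energy of $w$ on such a cylinder is
at most $C$. This settles the case $b-a\leq2$.

If $b-a>2$, put $\lambda=\min(1,t-a,b-t)$ and $w'=(1-\lambda)w+\lambda c$. The
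section $w'$ has the same boundary values as $w$. On $\{a+1\leq t\leq b-1\}$ it
equals $c$, and its energy there is $\frac{L^2}{2\pi}(b-a-2)$. On the two
remaining cylinders, convexity of the distance gives
$|\nabla w'|\leq|\nabla w|+|\nabla c|+B$, so its energy there is at most $C$.
Finally $E^w\leq E^{w'}$ by Lemma~\ref{lem:comparison}(ii).
\end{proof}

The next result gives Theorem~\ref{main}(iv) and, for $f=\mathrm{id}$,
Theorem~\ref{main}(i).

\begin{thm}\label{thm:growth}
Let $u$ be as in Theorem~\ref{thm:existence}, and let $f:Y\to X$ be a morphism
from a smooth quasi-projective variety. Then $u\circ f$ is pluriharmonic, is
harmonic for every K\"ahler metric, and has logarithmic energy growth.
\end{thm}

\begin{proof}
The first two assertions follow from Theorem~\ref{thm:existence}(i). If
$g:\bD^*\to Y$ has no essential singularity, then neither has $f\circ g$. By
Theorem~\ref{thm:existence}, Lemma~\ref{lem:disk} applies to
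$w=u\circ f\circ g$, and it gives \eqref{eq:growth}.
\end{proof}

\subsection{Local energy estimate at infinity}
It remains to prove Theorem~\ref{main}(iii). We obtain the precise growth of
the energy for arbitrary monodromy.

\begin{proposition}\label{prop:local}
Let $u$ be as in Theorem~\ref{thm:existence}. Let $U$ be an admissible chart
with $U^*=\bD^*\times\bD^{n-1}$, in any smooth projective compactification of
$X$ with simple normal crossing boundary. Let $T$ be the local monodromy and
$L$ its translation length. For both the Euclidean metric and the metric
\eqref{eq:poincare}, there is a constant $C$ such that
\[
0\leq E^u\bigl[\bD_{r,1/2}\times\bD_{1/2}^{n-1}\bigr]
-\frac{L^2}{2\pi}\operatorname{Vol}\bigl(\bD_{1/2}^{n-1}\bigr)\log\frac1{2r}
\leq C\qquad\text{for }0<r<\tfrac12 .
\]
If $T$ is quasi-unipotent, then $L=0$. In that case $u$ has finite energy on
$U^*\cap\bD_{1/2}^n$ for every metric uniformly equivalent to one of these two.
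\end{proposition}

\begin{proof}
The bundle over $U^*$ is pulled back from a bundle over $\bD^*$; let $c$ be a
model for the latter. For $y\in\bD_{1/2}^{n-1}$, the section $u_y=u(\cdot,y)$
over $\bD^*$ is harmonic, and $d(u_y,c)$ is bounded near $0$, by
Theorem~\ref{thm:existence}. By \eqref{eq:subharmonic} and \eqref{eq:max},
$d(u_y,c)\leq B$ for $0<|z_1|\leq\frac23$, with $B$ independent of $y$. So
Lemma~\ref{lem:disk} holds for $u_y$ with a constant independent of $y$.

The function $d(u_y,u_{y'})$ is subharmonic too, and it is at most $2B$ near
$0$. By \eqref{eq:max} and the local Lipschitz continuity of $u$,
\[
d(u_y,u_{y'})\leq\max_{|z_1|=1/2}d(u_y,u_{y'})\leq C|y-y'|
\qquad\text{for }0<|z_1|\leq\tfrac12 .
\]
Thus the derivatives of $u$ in the $y$-directions are bounded. Each of the two
metrics is the product of the Euclidean metric in $y$ with a conformal metric
of finite area on $\{0<|z_1|\leq\frac12\}$. So the $y$-directions contribute a
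bounded amount to the energy, while the $z_1$-direction contributes
$\int E^{u_y}[\bD_{r,1/2}]\,dy$. This proves the estimate.

Finally, embed $G$ in some $\mathrm{GL}_s$, and suppose that $T^p=1+\nu$ with
$p\geq1$ and $\nu$ nilpotent. Integers have absolute value at most $1$ in $K$.
Hence the matrices $T^{pq}=\sum_{i<s}\binom qi\nu^i$, for $q\in\mathbb Z$, form
a bounded subgroup of $G(K)$, which is relatively compact. So $T$ has bounded
orbits in $Z$. Since $T$ translates a flat by a vector of length $L$, we
conclude that $L=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
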